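\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\spn}{\overline{\mathrm{sp}}\,}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Double commutant properties of central sequences\\ with and without hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First, we settle a problem of Kawamuro on the Jones tower of the central
sequence subfactor of a hyperfinite subfactor of finite depth. If the global
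index exceeds $1$, the enveloping algebra of this tower has the double
commutant property for one choice of Jones projections and lacks it for
another. We also prove Jones' conjecture that the central sequence inclusion
has infinite index in the infinite depth case.
Next, we extend Kawamuro's characterization of strong amenability to finite
index subfactors of arbitrary separable II$_1$ factors whose centrally trivial
bimodules grow subexponentially. No exponential growth rate can be allowed.
Without any growth condition, we show that the double commutant property in
the enveloping factor of the ultrapower subfactor is equivalent to the
vanishing of an entropy.
\end{abstract}

\section{Introduction}

The index theory of V. F. R. Jones \cite{J} attaches to a subfactor
$N\subset M$ of finite index a tower $N\subset M\subset M_1\subset\cdots$ and an
enveloping factor $M_\infty$. This paper is about the position of the central
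sequences of $M$ in the ultrapower of $M_\infty$. We begin with the history
of the problem.

Let $\omega$ be a free ultrafilter on $\mathbf N$. We write
$M_\omega:=M'\cap M^\omega$ and $X^c:=X'\cap M_\infty^\omega$, and say that $X$
has the {\it double commutant property} if $X^{cc}=X$. For hyperfinite
subfactors of finite depth, A. Ocneanu introduced the {\it central sequence
subfactor}
$$P_0:=M'\cap N^\omega\subset P_1:=M_\omega$$
and showed that its paragroup is dual to that of the {\it asymptotic inclusion}
$M\vee(M'\cap M_\infty)\subset M_\infty$. (See \cite[Chapter 15]{EK}.)
The Jones tower $P_0\subset P_1\subset P_2\subset\cdots$ can be built inside
$M_\infty^\omega$, with a choice of a Jones projection at each step.
K. Kawamuro \cite{K} proved $P_k^{cc}=P_k$ for all finite $k$. She also proved
that the enveloping algebra of $P_1^c\subset P_0^c$ has the double commutant
property for every choice of projections, and left open whether
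$P_\infty:=\bigvee_kP_k$ has it. Her main theorem allows infinite depth.
\medskip

\noindent{\bf Theorem (Kawamuro \cite[Theorem 5.1]{K})}
For a finite index subfactor $N$ of the hyperfinite II$_1$ factor $M$, we have
$(M'\cap M_\infty)'\cap M_\infty=M$ if and only if $M_\omega^{cc}=M_\omega$.
\medskip

The first condition is Popa's bicommutant form of strong amenability
\cite{P2}. The proof rests on Ocneanu's central freedom lemma, and so on the
approximation of $M$ by matrix algebras. The later commutant theorems of
S. Popa \cite{P4} and of I. Chifan and S. Das \cite{CD} use amenability in the
same way. Recently M. Ma \cite{Ma} found a non-hyperfinite factor with
$M_\omega'\cap M^\omega=M$, which answers a question of Popa. For a general
$M$ a new feature appears: $L^2(M_n)$ may contain non-trivial
{\it centrally trivial} bimodules. These were introduced by Popa and studied
by Q. Chen, C. Jones and D. Penneys. (See \cite{P3}, \cite{CJP}.)

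The first half of this paper solves the problem on $P_\infty$. For every
hyperfinite subfactor of finite depth with global index greater than $1$, there
is a tower with $P_\infty^{cc}\ne P_\infty$ and another one with
$P_\infty^{cc}=P_\infty$ (Theorems \ref{bad} and \ref{good}). We also show that
$P_0\subset P_1$ has infinite Pimsner--Popa index when the depth is infinite
(Theorem \ref{jones}). This is mentioned without proof at the end of \cite{K}.
R. Burstein \cite{B} records it as a conjecture of Jones, and proves it for
commuting square, diagonal and Bisch--Haagerup subfactors.

In the second half, $M$ is any separable II$_1$ factor. Let $g_n$ be the sum of
the indices of the centrally trivial irreducible bimodules in $L^2(M_n)$, so
that $g_n=1$ if $M$ is hyperfinite. Let
$\cM:=\bigvee_nM_n^\omega\subset M_\infty^\omega$ be the enveloping factor of
$N^\omega\subset M^\omega$. Theorems \ref{main} and \ref{sharp} give the
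following.

(i) Kawamuro's equivalence holds whenever $\liminf_n g_n^{1/n}=1$. In this case
strong amenability already follows from $[M_\omega^{cc}:M_\omega]<\infty$.

(ii) For every $\e>0$, the equivalence fails for some subfactor with
$\limsup_n g_n^{1/n}<1+\e$.

(iii) For every subfactor of finite index, $M_\omega$ is its own double
commutant in $\cM$ if and only if a certain entropy vanishes. This entropy is
computed from the standard invariant and the list of its centrally trivial
bimodules.

(iv) These data do not determine whether $M_\omega$ is its own double commutant
in $M_\infty^\omega$. Thus no criterion of the type (iii) exists for that
larger algebra.

Here is the idea of the proof. For a finite index inclusion $M\subset D$, we
replace the central freedom lemma by the identity
$$(M_\omega'\cap D)'\cap D^\omega=M_\omega\vee D_\omega ,$$
which needs no hyperfiniteness. This algebra and $M^\omega$ span the ultrapower
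of an intermediate algebra $M\subset K\subset D$. Taking $D=M_n$, we get algebras
$K_n$ whose limit describes the double commutant in $\cM$. We then test the
triviality of the limit by the growth of an entropy of $M\subset K_n$. The
model for this step is the entropy criterion for random walks on groups
\cite{KV}.

\section{Preliminaries}\label{prelim}

We write $\tr$ for the trace of a tracial von Neumann algebra $D$, $E_P$ for
the trace-preserving conditional expectation onto $P\subset D$, and $e_P$ for
the Jones projection. A {\it basis} of $D$ over $P$ always means an orthonormal
basis $\{\xi_i\}$ of the right $P$-module $L^2(D)$. We set
$[D:P]:=\dim L^2(D)_P=\sum_i\|\xi_i\|_2^2$. For a von Neumann subalgebra
$X\subset D$, the element $E_{X'\cap D}(x)$ is a $\|\cdot\|_2$-limit of convex
combinations of the $uxu^*$ with $u$ unitary in $X$, and the same combinations
can be used for finitely many $x$. If $X\subset P$, then
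$E_P(X'\cap D)=X'\cap P$.

Throughout, $N\subset M=M_0$ are separable II$_1$ factors with finite index, and
$$S:=M'\cap M_\infty,\qquad A:=S'\cap M_\infty .$$
We shall use the following known results.

(1) Let $P\subset D$ be II$_1$ factors. Then $[D:P]^{-1}$ is the largest
$\lambda$ with $E_P(x)\ge\lambda x$ on $D_+$. For general algebras, the inverse
of this constant is called the {\it Pimsner--Popa index}. Suppose
$[D:P]<\infty$. There is a finite basis $\{m_i\}\subset D$ with $m_1=1$, and
$\sum_im_ie_Pm_i^*=1$. It is also a basis of $D^\omega$ over $P^\omega$, and
$\langle D,e_P\rangle^\omega$ is the basic construction of this inclusion.
There is a projection $f\in D$ with $E_P(f)=[D:P]^{-1}$, unique up to
conjugation by a unitary of $P$. The factor $D$ is the basic construction of
$P\cap\{f\}'\subset P$ with Jones projection $f$. (See \cite{PP1}.)
If an element $x$ of a larger algebra commutes with $P$, then
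$\sum_im_ixm_i^*$ commutes with every $a\in D$, as one sees by expanding $am_i$
in the basis.

(2) For $X\subset D$ we have $(X^\omega)'\cap D^\omega=(X'\cap D)^\omega$. If
$R\subset D$ is a hyperfinite II$_1$ factor, then $R_\omega$ is a II$_1$ factor
and the {\it central freedom lemma} says
$R_\omega'\cap D^\omega=R\vee(R'\cap D)^\omega$. (See \cite[Chapter 15]{EK}.)
If $F$ is a full II$_1$ factor, then $F'\cap(F\otimes D)^\omega=D^\omega$.
Finite tensor products of full factors are full. (See \cite[Section 2]{C}.)

(3) Tensor products of $M$-$M$ bimodules are taken over $M$, and
$[U]:=\dim({}_MU)\dim(U_M)$. For even $n$, set $X_n:={}_ML^2(M_{n/2})_M$. Then
$M_n$ is the commutant of the right action on $X_n$. We have
$X_{n+2}=X_n\otimes X_2$, and the inclusion $M_n\subset M_{n+2}$ is
$x\mapsto x\otimes1$. If minimal projections $q,q'\in M'\cap M_n$ correspond to
irreducible bimodules $U,V$, then $q'L^2(M_n)q\cong V\otimes\overline U$ and
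$[qM_nq:Mq]=[U]$. For even $j\le n$, the inclusion $M_j\subset M_n$ is an
amplification of $M\subset M_{n-j}$. (See \cite{PP2}, \cite{EK}.)

(4) Let $M$ be hyperfinite and let $N\subset M$ have finite depth and global
index $\gamma>1$. Then $S$ is a hyperfinite II$_1$ factor and $A=M$. The
asymptotic inclusion has index $\gamma$ and finite depth. By Popa's theorem
\cite{P1}, it has a {\it generating tunnel}, that is, a tunnel
$$L_0=M_\infty\supset L_1=M\vee S\supset L_2\supset\cdots
\quad\mbox{with}\quad\bigvee_k(L_k'\cap M_\infty)=M_\infty .$$
Both $P_0\subset P_1$ and $P_1^c\subset P_0^c$ are inclusions of II$_1$ factors
of index $\gamma$, and $P_0'\cap P_1=\mathbf C$.
(See \cite[Chapters 12 and 15]{EK}, \cite[Section 2]{K}.)

(5) In the situation of (4), put $T_k:=P_k^c$. For $k=1,2,\dots$, choose a
projection
\begin{equation}\label{choice}
f_k\in T_{k-1}\quad\mbox{with}\quad E_{T_k}(f_k)=\gamma^{-1},
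\end{equation}
and set $P_{k+1}:=P_k\vee\{f_k\}$, so that $T_{k+1}=T_k\cap\{f_k\}'$. Then
$\{P_k\}$ is the Jones tower of $P_0\subset P_1$ and $\{T_k\}$ is a tunnel. By a
{\it tower} in $M_\infty^\omega$ we mean one obtained in this way. We have
$P_k^{cc}=P_k$ for all finite $k$. (See \cite[Section 2, Theorem 3.3]{K}.)
\medskip

Fix a $\|\cdot\|_2$-dense sequence $\{d_i\}$ in the unit ball of $M$. Let
$\cV_n$ be the set of unitaries $u\in M$ with $\|[u,d_i]\|_2<1/n$ for $i\le n$.
Note that $\cV_n^*=\cV_n$ and $\cV_{2n}\cV_{2n}\subset\cV_n$.

\begin{df}
For an $M$-$M$ bimodule $X$, let $X_\ct$ be the set of $\xi\in X$ with
$\lim_n\sup_{u\in\cV_n}\|u\xi-\xi u\|=0$. We call $X$ {\rm centrally trivial}
if $X=X_\ct$.
\end{df}

The space $X_\ct$ is a closed subbimodule, and bounded bimodule maps preserve
these subbimodules. So if $X$ is a sum of irreducible bimodules, $X_\ct$ is the
sum of the centrally trivial ones. The operation $X\mapsto X_\ct$ commutes with
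amplification, because $(fMf)_\omega=M_\omega f$ for a non-zero projection
$f\in M$.

\section{Double commutant property of $P_\infty$}

We start with four lemmas. The first one is the diagonal argument of
\cite[Theorem 3.4]{K}, stated in the form we need.

\begin{lm}\label{diag}
Let $D_1\supset D_2\supset\cdots$ be von Neumann subalgebras of $M_\infty$, and
let $Z_1\subset Z_2\subset\cdots$ be countable self-adjoint subsets of
$M_\infty^\omega$. Set $W_k:=Z_k'\cap D_k^\omega$. Then
$(\bigcap_kW_k)^c=\bigvee_kW_k^c$.
\end{lm}

\begin{proof}
Otherwise some non-zero $x=(x_n)\in(\bigcap_kW_k)^c$ is orthogonal to every
$W_k^c$. By averaging, there are unitaries $u^k=(u^k_n)\in W_k$, with $u_n^k$
unitary in $D_k$, such that $\|[u^k,x]\|_2>\|x\|_2$. Take finite sets
$Z_k^0\subset Z_k$ increasing to $\bigcup_kZ_k$, and fix representing sequences
of their elements. Let $\Omega_0:=\mathbf N$, and let $\Omega_k$ be the set of
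$n\in\Omega_{k-1}$ such that $n\ge k$ and
$$\|[u_n^k,x_n]\|_2>\|x\|_2,\qquad\|[u_n^k,z_n]\|_2<1/k\quad(z\in Z_k^0).$$
Then $\Omega_k\in\omega$ and $\bigcap_k\Omega_k=\emptyset$. Put $u_n:=u_n^k$ for
$n\in\Omega_k\setminus\Omega_{k+1}$. The unitary $(u_n)$ belongs to
$\bigcap_kW_k$ and does not commute with $x$, a contradiction.
\end{proof}

\begin{lm}\label{comm}
Let $W\subset W^+\subset M_\infty^\omega$, and suppose that $W^+$ has a finite
basis $\{m_i\}\subset W^+$ over $W$ with $m_1=1$. Then there is $\lambda>0$ such
that $E_{(W^+)^c}(x)\ge\lambda x$ for all positive $x\in W^c$. If
$W'\cap W^+=\mathbf C$, we can take $\lambda=[W^+:W]^{-1}$.
\end{lm}

\begin{proof}
Set $h:=E_{W^c}(\sum_im_i^*m_i)\in W'\cap W^+$ and
$\Psi(x):=\sum_im_ixm_i^*\in(W^+)^c$. For positive $y\in(W^+)^c$ we have
$$\tr(y\Psi(x))=\tr(hy^{1/2}xy^{1/2})\le\|h\|\,\tr(yx).$$
Thus $x\le\Psi(x)\le\|h\|E_{(W^+)^c}(x)$. If $W'\cap W^+=\mathbf C$, then
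$h=[W^+:W]$.
\end{proof}

\begin{lm}\label{max}
Let $P\subset P^+\subset D$, where $P$ and $P^+$ are II$_1$ factors. Suppose that
$E_P(x)\ge\gamma^{-1}x$ on $D_+$ and that $E_P(f)=\gamma^{-1}$ for some
projection $f\in P^+$. Then $D=P^+$.
\end{lm}

\begin{proof}
For a non-zero central projection $z\in D$ we have $E_{P^+}(z)=\tr(z)$. Hence
$fz\neq0$ and $\gamma^{-1}\tr(z)=E_P(fz)\ge\gamma^{-1}fz$, which forces $z=1$.
So $D$ is a factor, and $[D:P]\le\gamma\le[P^+:P]$.
\end{proof}

\begin{lm}\label{large}
Let $M$ be hyperfinite. For any $x^1,x^2,\ldots\in M_\infty^\omega$, some unitary
of $M^\omega$ is orthogonal to all the spaces $x^iM_\omega$.
\end{lm}

\begin{proof}
Applying $E_{M^\omega}$ and rescaling, we may assume $x^i=(x_n^i)$ with
$x_n^i\in M$ and $\|x_n^i\|\le1$. Write $M=\bigvee_kR_k$ with increasing matrix
algebras $R_k\cong M_{2^k}(\mathbf C)$. The $4^k$ tensor products of Pauli
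matrices in $R_k$ are unitaries and form a basis of $M$ over $R_k'\cap M$. So
for $k\le n$ and $x\in M$, the Haar average of $\|E_{R_k'\cap M}(x^*u)\|_2^2$
over the unitaries $u\in R_n$ is $4^{-k}\|x\|_2^2$. Hence there is a unitary
$u_n\in R_n$ with
$$\sum_{1\le i,k\le n}2^{k-i}\|E_{R_k'\cap M}(x_n^{i*}u_n)\|_2^2\le1 .$$
For $u:=(u_n)$ we get $\|E_{M_\omega}(x^{i*}u)\|_2^2\le2^{i-k}$ for all $k$.
\end{proof}

From here to Corollary \ref{both}, we are in the situation of
Section \ref{prelim} (4). The central freedom lemma for $M$ and for $S$ gives
\begin{equation}\label{cfl}
T_1=M\vee S^\omega,\qquad S_\omega^c=M^\omega\vee S .
\end{equation}
Each of these is a tensor product of two factors, and lies between $L_1$ and
$L_1^\omega$. Also $M_\infty\subset T_0$, since $P_0$ commutes with $M$ and with
all the Jones projections of $N\subset M$. Fix a projection $f_1\in M_\infty$
with $E_{L_1}(f_1)=\gamma^{-1}$. It satisfies (\ref{choice}). We set
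$$L_2:=L_1\cap\{f_1\}',\qquad W_0:=S_\omega,\qquad W_1:=W_0\cap\{f_1\}' .$$

\begin{lm}\label{mirror}
We have $L_2'\cap W_0^c=P_1$ and $L_2'\cap T_1=W_0$. Moreover $W_1\subset W_0$ is
an irreducible subfactor of index $\gamma$.
\end{lm}

\begin{proof}
Let $x\in L_2'\cap(M^\omega\vee S)$, and let $\{m_i\}$ be a basis of $L_1$ over
$L_2$. The formula
$$\Theta(y):=\gamma\sum_iE_{L_1}(ym_if_1)\,x\,m_i^*$$
defines a bounded map $L^2(M_\infty)\to L^2(M^\omega\vee S)$. It satisfies
$\Theta(af_1b)=axb$ for $a,b\in L_1$, so it is $L_1$-bimodular. Its target is
generated as an $S$-$S$ bimodule by $S$-central vectors, and the $S$-central
vectors of $L^2(M_\infty)$ form $L^2(M)$. Thus the range of $\Theta^*$ lies in
$L^2(L_1)$, and
$$x=\Theta(f_1)=\Theta(E_{L_1}(f_1))=\gamma^{-1}\Theta(1).$$
Therefore $x$ commutes with $M\vee S$, which means $x\in M_\omega$. The reverse
inclusion is clear. Exchanging $M$ and $S$ gives the second identity.

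Since $L_2\subset T_2$, we have $E_{T_2}(W_0)=L_2'\cap T_2=W_1$. Hence
$f_1xf_1=E_{W_1}(x)f_1$ for $x\in W_0$. The algebra $W_{-1}:=W_0\vee\{f_1\}$ lies
in $L_2'\cap T_0$, so
$$W_0'\cap W_{-1}\subset W_0^c\cap L_2'\cap T_0=P_1\cap P_0'=\mathbf C .$$
Thus $W_{-1}$ is a factor, and $f_1$ has central support $1$ in it. As
$E_{W_0}(f_1)=\gamma^{-1}$, the algebra $W_{-1}$ is the basic construction of
$W_1\subset W_0$ (see \cite{PP2}). The last assertion follows.
\end{proof}

We can now construct the two towers.

\begin{thm}\label{bad}
The Jones projections of a generating tunnel of the asymptotic inclusion define
a tower in $M_\infty^\omega$ for which
$$P_\infty=M_\omega\vee M_\infty\subsetneq\cM=P_\infty^{cc}.$$
\end{thm}

\begin{proof}
Let $f_k\in L_{k-1}$ be these projections, so that $L_{k+1}=L_k\cap\{f_k\}'$. We
know $L_0\subset T_0$ and $L_1\subset T_1\subset L_1^\omega$. Suppose
$L_{k-1}\subset T_{k-1}$ and $L_k\subset T_k\subset L_k^\omega$. Then $f_k$
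satisfies (\ref{choice}), and intersecting with $\{f_k\}'$ gives
$L_{k+1}\subset T_{k+1}\subset L_{k+1}^\omega$. So we obtain a tower, and
$L_k'\cap M_\infty\subset T_k^c=P_k$ for all $k\ge1$. The generating property now
gives $P_\infty=M_\omega\vee M_\infty$.

By (\ref{cfl}) we have $P_\infty^c=M_\infty'\cap S^\omega=W_1$. Since
$\cM=M^\omega\vee M_\infty$, we get $W_0^c\subset\cM\subset W_1^c$. Moreover
$f_1\in\cM$ and $E_{W_0^c}(f_1)=\gamma^{-1}$. Lemmas \ref{comm}, \ref{max} and
\ref{mirror} yield $P_\infty^{cc}=W_1^c=\cM$.

Each $P_k$ has a finite basis over $M_\omega$. Applying Lemma \ref{large} to the
union of these bases, we find a unitary of $M^\omega$ orthogonal to $P_\infty$.
\end{proof}

\begin{thm}\label{good}
The projection $f_1$ and the Jones projections $f_2,f_3,\dots$ of any tunnel
$W_0\supset W_1\supset W_2\supset\cdots$ define a tower in $M_\infty^\omega$ for
which $P_\infty^{cc}=P_\infty$.
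\end{thm}

\begin{proof}
Here $f_{k+1}\in W_{k-1}$, $E_{W_k}(f_{k+1})=\gamma^{-1}$ and
$W_{k+1}=W_k\cap\{f_{k+1}\}'$ for $k\ge1$. All the $f_k$ commute with $L_2$. So
$T_{k+1}=T_1\cap\{f_1,\dots,f_k\}'$ contains $L_2$, and $L_2'\cap T_{k+1}=W_k$ by
Lemma \ref{mirror}. It follows that $f_{k+1}\in T_k$ and
$E_{T_{k+1}}(f_{k+1})=E_{W_k}(f_{k+1})=\gamma^{-1}$. Thus we obtain a tower.

We claim that $L_2'\cap W_k^c=P_{k+1}$. For $k=0$ this is Lemma \ref{mirror}.
Assume it for $k-1$. As $L_2$ and $W_k$ lie in $T_{k+1}$, we have
$P_k\subset P_{k+1}\subset L_2'\cap W_k^c$. Since $L_2\subset W_{k-1}^c$, the
expectation onto $W_{k-1}^c$ agrees with $E_{P_k}$ on $L_2'\cap W_k^c$. The
subfactor $W_k\subset W_{k-1}$ is irreducible of index $\gamma$, so
Lemmas \ref{comm} and \ref{max} prove the claim.

Now $P_\infty^c$ contains $L_2$ and $\bigcap_kW_k$. Lemma \ref{diag} applies to
$W_k=(S\cup\{f_1,\dots,f_k\})'\cap S^\omega$, because $S$ is separable. Therefore
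$$P_\infty^{cc}\subset L_2'\cap\bigvee_kW_k^c
=\bigvee_k(L_2'\cap W_k^c)=P_\infty .$$
The first equality holds because the expectation onto $W_k^c$ preserves the
commutant of $L_2$.
\end{proof}

\begin{cor}\label{both}
Every finite part $P_0\subset\cdots\subset P_k$ of a tower extends both to a
tower with $P_\infty^{cc}=P_\infty$ and to a tower with
$P_\infty^{cc}\ne P_\infty$.
\end{cor}

\begin{proof}
By repeated use of Section \ref{prelim} (1), any two choices of
$f_1,\dots,f_{k-1}$ are conjugate by a unitary of $T_1$. Such a unitary commutes
with $P_1$. Conjugate the two towers above.
\end{proof}

Lemma \ref{comm} also shows that finite depth is necessary for the construction
of a tower.

\begin{thm}\label{jones}
If $M$ is hyperfinite and $N\subset M$ has infinite depth, then
$P_0\subset P_1$ has infinite Pimsner--Popa index.
\end{thm}

\begin{proof}
We first note that if $W$ is a subalgebra of a II$_1$ factor $D$ and
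$E_W(x)\ge\lambda x$ on $D_+$, then $\dim Z(W)\le\lambda^{-1}$. Indeed, given
non-zero orthogonal projections $z_1,\dots,z_r\in Z(W)$, choose matrix units
$v_{ij}\in D$ with $0\neq v_{ii}\le z_i$. The projection
$p:=r^{-1}\sum_{i,j}v_{ij}$ satisfies $E_W(p)=r^{-1}E_W(\sum_iv_{ii})\le r^{-1}$.

Suppose that the index of $P_0\subset P_1$ is finite. Then $Z(P_0)$ is finite
dimensional, and $[zP_1z:P_0z]<\infty$ for its minimal projections $z$. So
$\langle P_1,e_{P_0}\rangle$ is a finite direct sum of II$_1$ factors, and $P_1$
has a finite basis over $P_0$ containing $1$. Lemma \ref{comm} gives $\lambda>0$
with $E_{P_1^c}(x)\ge\lambda x$ for positive $x\in M_\infty\subset P_0^c$.

The central freedom lemma gives $M\vee S\subset P_1^c\subset(M\vee S)^\omega$.
Hence $E_{P_1^c}$ agrees with $E_{M\vee S}$ on $M_\infty$, and so with
$E_{M\vee(M'\cap M_n)}$ on $M_n$. By the first paragraph,
$\dim Z(M'\cap M_n)\le\lambda^{-1}$ for all $n$. Thus the depth is finite.
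\end{proof}

\section{Central sequences in an inclusion with finite index}

In this section $M\subset D$ are arbitrary separable II$_1$ factors, and
$B:=M_\omega'\cap D$. Note that $B=D\cap L^2(D)_\ct$ and
$B\supset M\vee(M'\cap D)$. The first lemma does not need finite index. Its
proof is the averaging argument familiar from the theory of bicentralizers
\cite{H}.

\begin{lm}\label{avg}
We have $L^2(B)=L^2(D)_\ct$ and $M_\omega'\cap D^\omega\subset B^\omega$. In
particular, $E_{M_\omega'\cap D^\omega}(x)=E_B(x)$ for $x\in D$.
\end{lm}

\begin{proof}
Let $x\in D$. Let $\mathcal C_n$ be the $\|\cdot\|_2$-closed convex hull of
$\{uxu^*\mid u\in\cV_n\}$, and let $b_n$ be its element of least norm. For
$y\in\mathcal C_n$ we have $\|y-b_n\|_2^2\le\|y\|_2^2-\|b_n\|_2^2$. So $b_n$
converges to some $b\in\bigcap_n\mathcal C_n\subset D$. For $u\in\cV_{2n}$ we have
$ubu^*\in\mathcal C_n$, hence $\|ubu^*-b_n\|_2^2\le\|b\|_2^2-\|b_n\|_2^2$. This
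shows $b\in B$. For $\xi\in L^2(D)_\ct$ we have
$$|\langle x-b,\xi\rangle|\le\|x\|_2\sup_{u\in\cV_n}\|u\xi-\xi u\|\to0 .$$
Thus $b$ is the orthogonal projection of $x$ onto $L^2(D)_\ct$. This proves the
first identity, and also $b=E_B(x)$.

Let $x\in M_\omega'\cap D^\omega$. Since $M_\omega\subset B^\omega$, the element
$y:=x-E_{B^\omega}(x)$ commutes with $M_\omega$. Write $y=(y_n)$ with
$E_B(y_n)=0$. By the first paragraph there are $u_n\in\cV_n$ with
$\mathrm{Re}\langle u_ny_nu_n^*,y_n\rangle<1/n$. As $(u_n)\in M_\omega$, we get
$y=0$.
\end{proof}

Now assume $[D:M]<\infty$. We write
$$e:=e_M,\qquad\widehat D:=\langle D,e\rangle,\qquad
G:=B'\cap D^\omega,\qquad C:=D_\omega'\cap\widehat D .$$
The next proposition is our substitute for the central freedom lemma. Part (b)
uses fast reindexation in the sense of Ocneanu \cite{O}.

\begin{prop}\label{K}
(a) We have $G=M_\omega\vee D_\omega$.

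(b) There is a von Neumann algebra $M\subset K\subset D$ such that
$$K^\omega=M^\omega\vee D_\omega,\qquad L^2(K^\omega)=\spn GM^\omega,\qquad
M'\cap K^\omega=G .$$

(c) The algebra $K$ commutes with $M'\cap C$. Moreover $C=\langle D,e_K\rangle$
and $M'\cap K=Z(B)$.
\end{prop}

\begin{proof}
(a) Clearly $G\supset M_\omega\vee D_\omega$. Using the decomposition
$1=e+(e_B-e)+(1-e_B)$ in $\widehat D$, choose a finite basis $\{m_i\}$ of $D$ over
$M$ such that $m_1=1$ and each $m_i$ lies in $B$ or is orthogonal to $B$. Then
$$d:=\sum_iE_B(m_i)m_i^*=\sum_{m_i\in B}m_im_i^*\ge1 .$$
Let $y\in G$, and let $u\in M_\omega$ be a unitary. Since $uy$ commutes with $M$,
we have $\sum_im_iuym_i^*\in D_\omega$. Hence
$$\sum_i(u^*m_iu)\,y\,m_i^*\in M_\omega\vee D_\omega .$$
Averaging over $u$ and using Lemma \ref{avg}, we see that
$\sum_iE_B(m_i)ym_i^*=yd$ belongs to $M_\omega\vee D_\omega$. The case $y=1$ shows
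that $d$ belongs to this algebra. Hence so does $y$.

(b) Let $p\in\widehat D^\omega$ be the projection of $L^2(D^\omega)$ onto
$\spn GM^\omega$. It is the supremum of the supports of the operators $yey^*$,
$y\in G$. For $y=(y_m)\in G$, put
$\theta_y:=E_{\widehat D}(yey^*)\in M'\cap\widehat D$. This is the weak limit of
$y_mey_m^*$ along $\omega$. Let $p_0\in M'\cap\widehat D$ be the supremum of the
supports of the $\theta_y$. Since
$\tr((1-p_0)yey^*)=\tr((1-p_0)\theta_y)=0$, we have $p\le p_0$.

Conversely, write $p=(p_n)$ and fix $y\in G$. For each $n$, choose $m(n)$ so that
$y_{m(n)}$ commutes up to $1/n$ with the first $n$ terms of a dense sequence in
the unit ball of $B$, and
$$|\tr((1-p_n)(y_{m(n)}ey_{m(n)}^*-\theta_y))|<1/n .$$
Then $y':=(y_{m(n)})_n$ lies in $G$, so
$\tr((1-p)\theta_y)=\tr((1-p)y'ey'^*)=0$. Hence $p=p_0$.

Being a constant sequence in $M'$, the projection $p$ commutes with $M^\omega$.
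So its range is invariant under left multiplication by both $G$ and $M^\omega$,
and therefore equals $L^2(G\vee M^\omega)$. As an element of
$\widehat D=\mathrm{sp}\,DeD$, the operator $p$ maps $D$ boundedly into $D$, and
it acts on $D^\omega$ coordinatewise. Consequently $G\vee M^\omega=K^\omega$, where
$K:=p(D)=D\cap(G\vee M^\omega)$. With (a), this gives the first two identities.
The third follows from $E_{M'\cap D^\omega}(ym)=yE_{M_\omega}(m)\in G$ for
$y\in G$ and $m\in M^\omega$.

(c) An element of $M'\cap C$ commutes with $M^\omega$ and $D_\omega$, hence with
$K$. Let $J$ be the conjugation of $L^2(D)$, and set $K_0:=JC'J$. Then
$M\subset K_0\subset D$ and $C=\langle D,e_{K_0}\rangle$. Since
$e_{K_0}\in M'\cap C$ commutes with $K$, we have $K\subset K_0$. Since
$D_\omega\subset K^\omega$, we have $e_K\in C$, and so $K_0\subset K$. Finally
$M'\cap K=G\cap D=B'\cap D$. This equals $Z(B)$, because
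$B\supset M\vee(M'\cap D)$.
\end{proof}

Along with $(K,C)$ we use the pair
$$\widetilde K:=(M'\cap D)'\cap D,\qquad\widetilde C:=D\vee(D'\cap\widehat D).$$
Again $\widetilde C=\langle D,e_{\widetilde K}\rangle$, and $\widetilde K$ commutes
with $M'\cap\widetilde C=(M'\cap D)\vee(D'\cap\widehat D)$. We define
$$I:=\sum_z\frac{[Kz:Mz]}{\tr(z)}\,z,\qquad H(M\subset D):=\tr(\log I),$$
where $z$ runs over the minimal central projections of $K$. Using
$\widetilde K$ instead, we define $\widetilde I$ and $\widetilde H(M\subset D)$.
Cutting the inclusion by a projection $f\in M$ replaces $G$, $K$, $\widetilde K$
by $Gf$, $fKf$, $f\widetilde Kf$. So $H$ and $\widetilde H$ are invariant under
amplification.

\begin{lm}\label{average}
We have $M'\cap K=Z(K)$ and $E_C(e)=I^{-1}e_K$. The same holds for
$\widetilde K$, $\widetilde C$ and $\widetilde I$.
\end{lm}

\begin{proof}
We use only that $e_K\in C$ and that $K$ commutes with $M'\cap C$. The first
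identity follows from $M'\cap K\subset M'\cap C$. The element $x:=E_C(e)$ lies in
$M'\cap C$ and satisfies $x=e_Kxe_K$. So it is an operator on $L^2(K)$ commuting
with the left action of $K$ and the right action of $M$. Hence it is the
multiplication by an element of $M'\cap K$, say $x=\sum_z\lambda_zze_K$. Let
$\Tr$ be the trace on $\widehat D$ with $\Tr(e)=1$. Then
$\lambda_z[Kz:Mz]=\Tr(zx)=\Tr(ze)=\tr(z)$.
\end{proof}

\begin{prop}\label{increment}
Let $M\subset P\subset D$ be an intermediate factor, and let $\{a_l\}\subset P$ be
a finite basis of $P$ over $M$ with $a_1=1$. Set $\beta:=\sum_l\|a_l\|^2$ and
$\sigma:=\sum_l\|E_K(a_l)\|_2^2$. Then
$$\frac{(\sigma-1)^2}{2\beta^2}\le H(M\subset D)-H(P\subset D)\le\log\sigma .$$
The same holds for $\widetilde K$ and $\widetilde H$.
\end{prop}

\begin{proof}
Let $K_P$, $C_P$, $I_P$ be the objects attached to $P\subset D$. We have
$K\subset K_P$, so $I$ and $I_P$ commute. By Lemma \ref{avg} for
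$D\subset\widehat D$, the map $E_C$ is the projection onto the centrally trivial
part of the $D$-$D$ bimodule $L^2(\widehat D)$. Hence its restriction to
$\langle D,e_P\rangle\subset\widehat D$ is $E_{C_P}$. Likewise $E_{\widetilde C}$
restricts to $E_{\widetilde C_P}$, being the projection onto the isotypic
component of $L^2(D)$. The rest of the proof is the same in the two cases.

Applying $E_C$ to $e_P=\sum_la_lea_l^*$ and using Lemma \ref{average}, we obtain
\begin{equation}\label{key}
I_P^{-1}e_{K_P}=\sum_la_lI^{-1}e_Ka_l^*\ \ge\ I^{-1}e_K .
\end{equation}
Evaluating the equality at the vector $1$ gives
$$t:=I_P^{-1}I=\sum_la_lE_K(a_l^*).$$
Thus $t$ is positive and invertible, $t\le\beta$, $\tr(t)=\sigma$, and
$\tr(\log t)=H(M\subset D)-H(P\subset D)$. Jensen's inequality gives the upper
bound.

Testing the inequality in (\ref{key}) on the vector $I_PI^{-1/2}$ gives
$$\tr(t^{-1})\ge\|E_K(t^{-1})\|_2^2\ge\tr(t^{-1})^2,$$
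so $\tr(t^{-1})\le1$. For $0<s\le\beta$ we have
$\log s+s^{-1}-1\ge(s-1)^2/(2\beta^2)$. Therefore
$$\tr(\log t)\ge\tr(\log t+t^{-1}-1)\ge\frac{\|t-1\|_2^2}{2\beta^2}
\ge\frac{(\sigma-1)^2}{2\beta^2},$$
which is the lower bound.
\end{proof}

\section{Strong amenability and the central sequence algebra of a general factor}

In this section $M$ is any separable II$_1$ factor and $[M:N]<\infty$. We assume
neither extremality nor irreducibility. The levels $j,n$ of the tower are even.

For an irreducible $M$-$M$ bimodule $U$, let $z_n(U)\in Z(M'\cap M_n)$ be the
projection onto the $U$-isotypic component of $X_n$. We set
$$p_n(U):=\tr(z_n(U)),\qquad
\overline p_n(U):=\sum_{V:\,(V\otimes\overline U)_\ct\ne0}p_n(V),\qquad
\kappa(U):=\dim{}_M(\overline U\otimes U)_\ct,$$
$$H_n:=\sum_{U\subset X_n}p_n(U)\log\frac{[U]}{\kappa(U)\,\overline p_n(U)},\qquad
g_n:=\sum_{Y\subset L^2(M_n)_\ct}[Y].$$
All sums run over isomorphism classes of irreducible bimodules. These numbers
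depend only on the standard invariant and on which of its bimodules are
centrally trivial. Our main theorem is the following.

\begin{thm}\label{main}
Consider the following conditions.

(1) $(M'\cap M_\infty)'\cap M_\infty=M$.

(2) $M_\omega^{cc}=M_\omega$.

(3) $[M_\omega^{cc}:M_\omega]<\infty$.

(4) $(M_\omega'\cap\cM)'\cap\cM=M_\omega$.

(5) $\lim_nH_n/n=0$.

\noindent
(a) We always have
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$.

\noindent
(b) If $\liminf_ng_n^{1/n}=1$, all five conditions are equivalent.

\noindent
(c) If $M$ is the tensor product of a full II$_1$ factor and the hyperfinite
II$_1$ factor, then (2)--(5) are equivalent.
\end{thm}

If $M$ is hyperfinite, the central freedom lemma gives
$M_\omega'\cap M_n=M\vee(M'\cap M_n)$. Then $g_n=1$ by Lemma \ref{avg}, so (b)
contains Kawamuro's theorem. More generally, (b) applies whenever the tower
contains only finitely many centrally trivial irreducible bimodules.

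We write $B_n$, $G_n$, $K_n$, $\widetilde K_n$ for the algebras of the previous
section with $D=M_n$. We also set
$$B_\infty:=M_\omega'\cap M_\infty,\qquad G_\infty:=B_\infty'\cap\cM,\qquad
\widetilde H_n:=\sum_{U\subset X_n}p_n(U)\log\frac{[U]}{p_n(U)} .$$
Since $E_{M_n}(B_\infty)=B_n$, we have $B_\infty=\bigvee_nB_n$. The proof has three
steps. We identify the entropies, show that $G_\infty$ is the double commutant
in $\cM$, and relate its index to the entropies.

\begin{lm}\label{formula}
We have $H_n=H(M\subset M_n)$, $\widetilde H_n=\widetilde H(M\subset M_n)$ and
$$\widetilde H_n\le H_n+2\log g_n .$$
\end{lm}

\begin{proof}
Let $q\in M'\cap M_n$ be a minimal projection corresponding to $U$, and set
$D:=qM_nq$. The minimal central projections of $\widetilde K_n$ are the
$z_n(U)$, and $Mz_n(U)\subset\widetilde K_nz_n(U)$ is isomorphic to $Mq\subset D$.
This gives the formula for $\widetilde H_n$.

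We have $Z(K_n)=Z(B_n)\subset Z(M'\cap M_n)$. Let $z\ge q$ be a minimal projection
of $Z(B_n)$. A minimal projection $q'$ corresponding to $V$ lies under $z$ if and
only if $q'B_nq\ne0$. By Lemma \ref{avg}, this means
$(V\otimes\overline U)_\ct\ne0$. Thus $\tr(z)=\overline p_n(U)$.

The projection $q$ commutes with $K_n^\omega=M^\omega\vee(M_n)_\omega$, and
$(K_nq)^\omega=(Mq)^\omega\vee D_\omega$. So $K_nq$ is the algebra which
Proposition \ref{K} attaches to $Mq\subset D$. By part (c) of that proposition
and Lemma \ref{avg}, the index $[D:K_nq]$ is the dimension of the centrally
trivial part of the $D$-$D$ bimodule
$$L^2(D)\otimes_ML^2(D)\cong U\otimes(\overline U\otimes U)\otimes\overline U .$$
This is the amplification of $\overline U\otimes U$ by the equivalence bimodule
${}_DU_M$. Hence $[D:K_nq]=\kappa(U)$ and $[K_nz:Mz]=[K_nq:Mq]=[U]/\kappa(U)$.
This gives the formula for $H_n$.

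To prove the inequality, we write
$$\widetilde H_n-H_n=\sum_Up_n(U)\log\kappa(U)
+\sum_Up_n(U)\log\frac{\overline p_n(U)}{p_n(U)} .$$
Since $X_n$ is self-conjugate, both $\overline U\otimes U$ and
$V\otimes\overline U$ are contained in $L^2(M_n)$ for $U,V\subset X_n$. By
Frobenius reciprocity, the multiplicity of an irreducible $Y$ in
$\overline U\otimes U$ is that of $U$ in $U\otimes Y$. It is therefore at most
$\dim(Y_M)$, and so $\kappa(U)\le g_n$.

The second sum is a conditional entropy. It is at most $\log g_n$ if each $z$
dominates at most $g_n$ non-zero projections $z_n(V)$. Fix $U$ under $z$. Every
such $V$ lies in $Y\otimes U$ for some irreducible $Y\subset L^2(M_n)_\ct$. An
irreducible $V\subset Y\otimes U$ satisfies $U\subset\overline Y\otimes V$, so
$\dim({}_MV)\ge\dim({}_MU)/\dim(Y_M)$. Hence $Y\otimes U$ has at most $[Y]$
irreducible summands, and there are at most $g_n$ possibilities for $V$.
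\end{proof}

\begin{prop}\label{static}
We have $G_\infty=(M_\omega'\cap\cM)'\cap\cM=M_\omega^{cc}\cap\cM$.
\end{prop}

\begin{proof}
Since $B_\infty\subset M_\omega'\cap\cM\subset M_\omega^c$, it suffices to show that
$G_\infty$ commutes with each self-adjoint $x\in M_\omega^c$. By Lemma \ref{avg} we
can write $x=(x_n)$ with $x_n\in B_\infty$. The algebra
$\mathcal N:=\{x\}'\cap G_\infty$ contains $M_\omega$. Let $y=(y_n)\in G_\infty$ be
orthogonal to $\mathcal N$. We have to prove $y=0$.

Let $e$ be the Jones projection of $M\subset M_\infty$, and let $\Tr$ be the
canonical semifinite trace of $\langle M_\infty,e\rangle$. The vectors
$y_ney_n^*$ are bounded in $L^2(\langle M_\infty,e\rangle,\Tr)$. Their weak limit
$\theta$ along $\omega$ satisfies
$$\|\theta\|^2=\lim_{n\to\omega}\lim_{m\to\omega}\|E_M(y_m^*y_n)\|_2^2 .$$
For fixed $n$, each of the following conditions holds for all $m$ in a set
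belonging to $\omega$.

(i) $y_m$ commutes up to $1/n$ with $x_n$ and with the first $n$ terms of a dense
sequence in the unit ball of $B_\infty$.

(ii) $\|y_m-E_{M_k}(y_m)\|_2\le\|y-E_{M_k^\omega}(y)\|_2+1/n$ for $k\le n$.

(iii) $\|E_M(y_m^*y_n)\|_2^2$ is within $1/n$ of its limit as $m\to\omega$.

\noindent
Choose such an $m=m(n)$ and put $y':=(y_{m(n)})_n$. By (ii) we have $y'\in\cM$,
and then $y'\in\mathcal N$ by (i). The element $b:=E_{M^\omega}(y'^*y)$ commutes
with $M$, so $y'b\in\mathcal N$. By (iii),
$$\|\theta\|^2=\|b\|_2^2=\langle y,y'b\rangle=0 .$$
For $a\in M_\infty$ we now have
$\|E_{M^\omega}(a^*y)\|_2^2=\langle\theta,aea^*\rangle=0$. Thus $y$ is orthogonal
to $\spn M_\infty M^\omega=L^2(\cM)$, and $y=0$.
\end{proof}

We write $E_n$ for the projection of $L^2(\cM)$ onto $L^2(M_n^\omega)$.

\begin{lm}\label{limit}
The spaces $\cH_n:=\{\xi\in L^2(\cM)\mid E_n\xi\in L^2(K_n^\omega)\}$ decrease, and
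their intersection is $\cH:=\spn G_\infty M^\omega$.
\end{lm}

\begin{proof}
The map $E_n$ is $M^\omega$-bimodular, and it sends both $G_{n+2}$ and $G_\infty$
into $G_n$. By Proposition \ref{K} (b), we get
$\cH\subset\cH_{n+2}\subset\cH_n$.

Let $\Pi$ be the projection onto the $M$-central vectors of $L^2(\cM)$. It
commutes with $E_n$ and maps $L^2(K_n^\omega)$ onto $L^2(G_n)$. So for
$\eta\in\bigcap_n\cH_n$, the vector $\Pi\eta=\lim_n\Pi E_n\eta$ commutes with every
$B_j$, and hence lies in $L^2(G_\infty)$.

Let $\xi\in\bigcap_n\cH_n$ be orthogonal to $\cH$, and let $m\in M^\omega$. Then
$\Pi(\xi m)$ lies in $L^2(G_\infty)$ and is orthogonal to it, so it is $0$.
Applying $E_n$ gives $\Pi((E_n\xi)m)=0$. Thus $E_n\xi$ is orthogonal to
$\spn G_nM^\omega=L^2(K_n^\omega)$. Hence $E_n\xi=0$ for all $n$, and $\xi=0$.
\end{proof}

Entropy criteria for strong amenability, like the one in part (b) below, go
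back to Popa \cite{P2} and Hiai--Izumi \cite{HI}. We include the proof of (b),
since it is the same as that of (a) and needs no extremality.

\begin{prop}\label{dichotomy}
(a) Either $G_\infty=M_\omega$ and $H_n/n\to0$, or
$[G_\infty:M_\omega]=\infty$ and $\liminf_nH_n/n>0$.

(b) Either $A=M$ and $\widetilde H_n/n\to0$, or $[A:M]=\infty$ and
$\liminf_n\widetilde H_n/n>0$.
\end{prop}

\begin{proof}
(a) Fix $j\ge2$ and a finite basis $\{a_l\}$ of $M_j$ over $M$ with $a_1=1$. Put
$\beta_j:=\sum_l\|a_l\|^2$. For $n\ge j$, the projection of $a_l$ onto $\cH_n$ is
$E_{K_n}(a_l)$. By Lemma \ref{limit}, it converges to the projection of $a_l$
onto $\cH$.

Let $\{\xi_i\}$ be a basis of $G_\infty$ over $M_\omega$. Since
$E_{M^\omega}=E_{M_\omega}$ on $G_\infty$, it is also an orthonormal basis of the
right $M^\omega$-module $\cH$. Therefore
$$\sigma_j:=\lim_n\sum_l\|E_{K_n}(a_l)\|_2^2
=\sum_{l,i}\|E_{M^\omega}(\xi_i^*a_l)\|_2^2=\sum_i\|E_j\xi_i\|_2^2 .$$
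So $\sigma_j\ge1$, and $\sigma_j$ increases to $[G_\infty:M_\omega]$.

We have $H(M_j\subset M_n)=H_{n-j}$ by Section \ref{prelim} (3) and
Lemma \ref{formula}. Proposition \ref{increment} thus bounds the increments
$H_n-H_{n-j}$. Summing them, we obtain
$$\frac{(\sigma_j-1)^2}{2j\beta_j^2}\le\liminf_n\frac{H_n}n
\le\limsup_n\frac{H_n}n\le\frac{\log\sigma_j}j .$$
If $G_\infty=M_\omega$, then $\sigma_j=1$ and $H_n/n\to0$. Otherwise some
$\sigma_j$ exceeds $1$, so $\liminf_nH_n/n>0$. The last inequality then forces
$\sigma_j\to\infty$.

(b) For $n\ge j$ we have
$E_{\widetilde K_n}(a_l)=E_{(M'\cap M_n)'\cap M_\infty}(a_l)$, which converges to
$E_A(a_l)$. Repeat the argument with a basis $\{\xi_i\}$ of $A$ over $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Since $M_\omega^c\supset M\vee S^\omega$, we have
$M_\omega^{cc}\subset M'\cap A^\omega$. So (1) implies (2), and (2) clearly implies
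(3). By Proposition \ref{static}, condition (3) gives
$[G_\infty:M_\omega]<\infty$, and condition (4) says $G_\infty=M_\omega$.
Proposition \ref{dichotomy} (a) gives the remaining implications.

(b) Assume (5). Lemma \ref{formula} gives $\liminf_n\widetilde H_n/n=0$. Hence
$A=M$ by Proposition \ref{dichotomy} (b).

(c) Let $M=F\otimes R$ with $F$ full and $R$ hyperfinite, so that
$M_\omega=R_\omega$. For $n\le\infty$, put
$A_n:=(R'\cap M_n)'\cap M_n\subset F'\cap M_n$. Let $n$ be finite. As
$E_M(A_n)=R$, a basis of $A_n$ over $R$ is orthonormal over $M$, so
$[A_n:R]\le[M_n:M]<\infty$. Since $R$ is hyperfinite,
\cite[Lemma 5.6, Theorem 5.7]{K} gives
$$[R'\cap A_n^\omega:R_\omega]=[A_n^\omega:R^\omega]=[A_n:R].$$
A basis of $R'\cap A_n^\omega$ over $R_\omega$ is orthonormal over $R^\omega$. By
the equality of these finite dimensions, it is a basis of $A_n^\omega$ over
$R^\omega$. The central freedom lemma gives
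$B_n\subset R\vee(R'\cap M_n)^\omega$, so $R'\cap A_n^\omega\subset G_n$. Hence
$A_n\subset K_n$ by Proposition \ref{K} (b).

Since $E_{M_n}(A_\infty)\subset A_n$, Lemma \ref{limit} gives
$A_\infty\subset\cH$. Now assume (4). Then $\cH=L^2(M^\omega)$, so
$A_\infty\subset F'\cap M=R$. As $M_\omega^c\supset R\vee(R'\cap M_\infty)^\omega$,
we conclude that $M_\omega^{cc}\subset R'\cap A_\infty^\omega=M_\omega$.
\end{proof}

\section{Applications to diagonal subfactors}

In this section we show that the restrictions in Theorem \ref{main} are needed.

\begin{thm}\label{sharp}
(a) For every $\e>0$, there is a finite index subfactor of a McDuff factor with
$\limsup_ng_n^{1/n}<1+\e$ which satisfies condition (2) of Theorem \ref{main} but
not condition (1).

(b) There are two finite index subfactors with the same standard invariant and
the same centrally trivial bimodules in it, such that condition (2) holds for
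the first and fails for the second. Both satisfy conditions (4) and (5).
\end{thm}

We recall the construction of diagonal subfactors. (See \cite[Section 5.1]{P2}.)
Let $\alpha$ be an outer action of a group $\Gamma$ on a II$_1$ factor $P$. Let
$s_1,\dots,s_d$ be a symmetric generating list containing the unit, with
repetitions allowed. Set
$$N:=\{\mathrm{diag}(\alpha_{s_1}(x),\dots,\alpha_{s_d}(x))\mid x\in P\}
\subset M:=M_d(\mathbf C)\otimes P .$$
The standard invariant depends only on $\Gamma$ and the list. The irreducible
$M$-$M$ bimodules are the $U_h$, $h\in\Gamma$, obtained from $L^2(M)$ by twisting
the right action by $\mathrm{id}\otimes\alpha_h$. We have $[U_h]=1$,
$U_h\otimes U_{h'}\cong U_{hh'}$ and $X_2\cong\bigoplus_{i,j}U_{s_is_j}$.

Let $w_n$ be the right random walk on $\Gamma$ with steps chosen uniformly from
the list. The projections $z_n(h):=z_n(U_h)$ commute with each other. Under the
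trace, they have the joint distribution of the events $\{w_n=h\}$. So
$\widetilde H_n$ is the Shannon entropy of $w_n$. Similarly, $H_n$ is the Shannon
entropy of the coset $\Lambda w_n$, where
$\Lambda:=\{h\mid U_h\mbox{ is centrally trivial}\}$.

For infinite $\Gamma$, let $F_\Gamma$ be the free group factor with generators
indexed by $\Gamma$. It is full, and $\Gamma$ acts outerly on it by translating
the generators. Let $R$ be the hyperfinite II$_1$ factor.

\begin{proof}[Proof of Theorem \ref{sharp} (a)]
J. S. Wilson \cite{W} constructed a finitely generated group $\Gamma$ with a
non-abelian free subgroup, whose exponential growth rates over finite generating
sets have infimum $1$. Choose a generating list with growth rate less than
$\sqrt{1+\e}$. Let $\Gamma$ act on $P:=F_\Gamma\otimes R$, trivially on $R$. Since
$M_\omega=R_\omega$, every $U_h$ is centrally trivial. So $g_n$ is the size of the
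ball of radius $2n$, and $H_n=0$. Theorem \ref{main} (c) gives (2).

As $\Gamma$ is not amenable, Kesten's theorem \cite{Ke} gives $\rho<1$ with
$p_n(U_h)\le\rho^n$ for all $h$. Hence $\widetilde H_n\ge-n\log\rho$, and (1) fails
by Proposition \ref{dichotomy} (b).
\end{proof}

For part (b) we use the lamplighter walk of Kaimanovich and Vershik \cite{KV}.

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
Let $\Lambda:=\bigoplus_{v\in\mathbf Z^3}\mathbf Z/2\mathbf Z$ and
$\Gamma:=\Lambda\rtimes\mathbf Z^3$, and let $a\in\Lambda$ be the lamp at the
origin. Our list consists of the $28$ products $a^iva^{i'}$, where
$i,i'\in\{0,1\}$ and $v\in\mathbf Z^3$ satisfies $\|v\|_1\le1$.

For the first subfactor, let $P:=F_\Gamma\otimes R$, where $\Gamma$ acts on $R$
through an outer action of $\Gamma/\Lambda=\mathbf Z^3$. We have
$M_\omega=R_\omega$, and outer automorphisms of $R$ act non-trivially on
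$R_\omega$. So $U_h$ is centrally trivial exactly when $h\in\Lambda$. Thus
$H_n\le3\log(2n+1)$, and Theorem \ref{main} (c) gives (2).

For the second subfactor, let $P:=\bigotimes_{v\in\mathbf Z^3}L(\mathbf F_2)$. The
group $\mathbf Z^3$ acts by translation, and the lamp at $v$ exchanges the two
free generators of the $v$-th factor. Let $D_k\subset M$ be the tensor product of
the factors with $\|v\|_1>k$. Let $\Lambda_k$ be the group generated by the lamps
with $\|v\|_1\le k$. The factors $D_k'\cap M$ are full and generate $M$, so
$M_\omega=\bigcap_kD_k^\omega$. Lemma \ref{diag} gives
\begin{equation}\label{tail}
M_\omega^c=\bigvee_k(D_k'\cap M_\infty)^\omega .
\end{equation}

Let $u_v$ be a unitary of trace $0$ in the $v$-th factor. If $h\notin\Lambda$ and
$\xi\in U_h$, then $\|u_v\xi-\xi u_v\|^2\to2\|\xi\|^2$ as $v\to\infty$. So $U_h$ is
not centrally trivial and has no non-zero $D_k$-central vector. If
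$h\in\Lambda$, then $\alpha_h$ fixes some $D_m$ pointwise, so $U_h$ is centrally
trivial. In this case $\alpha_h$ is outer unless $h$ is the unit, and its
restriction to $D_k$ is outer unless $h\in\Lambda_k$. Consequently the action is
outer, and the centrally trivial bimodules are the same as for the first
subfactor. In particular (4) and (5) hold. Moreover, $U_h$ has a non-zero
$D_k$-central vector only if $h\in\Lambda_k$.

Let $x\in D_k'\cap M_n$. Then $z_n(h)xz_n(h')$ is a $D_k$-central vector in a
multiple of $U_{hh'^{-1}}$, so it vanishes unless $h\in\Lambda_kh'$. Write
$h=\lambda v$ with $\lambda\in\Lambda$ and $v\in\mathbf Z^3$. Let $\chi_k(h)$ be
$1$ or $-1$ according as $\lambda$ has an even or odd number of lit lamps on the
$\ell^1$-sphere of radius $k+1$. This function is invariant under left
multiplication by $\Lambda_k$. Hence
$$\chi_k(w_n)=\sum_h\chi_k(h)z_n(h)$$
commutes with $D_k'\cap M_n$.

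The projected walk on $\mathbf Z^3$ is transient. So $\chi_k(w_n)$ converges
almost surely as $n\to\infty$, and its limit is a self-adjoint unitary
$y_k\in S$. It commutes with $D_k'\cap M_\infty=\bigvee_n(D_k'\cap M_n)$. The
projected walk almost surely meets the sphere of radius $k+1$. Conditionally on
its trajectory, $y_k$ is therefore a finite non-empty product of independent
fair signs. Thus $\tr(y_k)=0$.

The algebras $D_k'\cap M_\infty$ increase with $k$. By (\ref{tail}), the unitary
$y:=(y_k)_k$ belongs to $M_\omega^{cc}$. But $E_M(y_k)=\tr(y_k)=0$, so $y$ is
orthogonal to $M^\omega$. Hence (2) fails.
\end{proof}

\begin{Remark}
Two questions remain. We have not classified the towers with
$P_\infty^{cc}=P_\infty$; by Corollary \ref{both}, no finite part of a tower
decides this property. Also, outside the cases (b) and (c) of
Theorem \ref{main}, we have only placed condition (2) between (1) and (5). By
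Theorem \ref{sharp} (b), an exact criterion for (2) must use more than the
standard invariant and its centrally trivial bimodules.
\end{Remark}

\end{document}
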